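\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyr}{"58}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cU}{\mathcal U}
\newcommand{\fp}{\mathfrak p}\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fix}{fix}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmU}{Theorem U}
\newtheorem*{thmK}{Theorem K}
\newtheorem*{thmE}{Theorem E}
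\newtheorem*{thmR}{Theorem R}
\newtheorem*{thmP}{Theorem P}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Index formulae for all finite Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartel and de Smit proved index formulae for units, higher $K$-groups and
Mordell--Weil groups under a hypothesis on the Galois group. We prove such
formulae for every finite group and every Brauer relation. They involve one
canonical index for each class of non-cyclic hypo-elementary subgroups, all
constants are explicit, and the formula for higher $K$-groups is exact at the
prime $2$. We also show that the hypothesis of Bartel and de Smit forces the
group to have a non-trivial partition. Once multiplicities are allowed, the
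groups with a partition are exactly those for which a single index of their
kind exists.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be the Galois group of an extension $F/K$ of number fields. A
\emph{Brauer relation} is a formal $\Z$-linear combination
$\Theta=\sum_Hn_HH$ of subgroups, taken up to conjugacy, whose virtual
representation $\sum_Hn_H\Q[G/H]$ is zero. An index formula expresses a
quotient such as $\prod_Hh(F^H)^{n_H}$ through the position of the units of
the intermediate fields relative to one another.

Bartel and de Smit \cite{BdS} proved such formulae simultaneously for units,
higher $K$-groups and Mordell--Weil groups, in terms of indices
$[M:\sum_{H\in\cU}M^H]$. They need a relation of the special shape
$1+(|\cU|-1)G-\sum_{H\in\cU}H$, and they need a certain map to be injective.
They leave open the problem of determining the groups for which this is
possible. Other index formulae concern particular families, such as Frobenius
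groups \cite{Wa}, elementary abelian groups \cite{dS} and dihedral groups
\cite{Ba,Ca1,CN}. For a general relation there are expressions that depend on
an auxiliary map between permutation modules (\cite{dS},
\cite[Theorem R]{BdS}), and cohomological ones \cite{Ca2}. The norm relations
of \cite{BFHP} exist for most groups, but they give bounds for class numbers
rather than identities.

Here we treat all groups and all relations. The following special case
concerns a relation in which neither $1$ nor $G$ occurs. For a homomorphism $f$
of abelian groups with finite kernel and cokernel, put
\[
\iota(f)=|\coker f|\big/|\ker f|.
\]
For an elliptic curve $E$, let $C(E/-)$ be the product of the Tamagawa numbers
at the finite places, normalised as in \cite[\S2.4]{BdS}.

\begin{theorem}\label{thm:fano}
Let $F/K$ have Galois group $\mathrm{GL}_3(\F_2)$, and let $H_1$, $H_2$ be the
stabilisers of a point and of a line of $\mathbb P^2(\F_2)$. Write the derived
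subgroup of $H_j$ as $B_j=V_j\rtimes T_j$, with $|V_j|=4$ and $|T_j|=3$, and let
$U_j<V_j$ have order $2$. Let $E/K$ be an elliptic curve whose
Tate--Shafarevich groups over the intermediate fields are finite, and define
\[
f_j\colon E(F^{U_j})/E(F^{V_j})\longrightarrow E(F^{T_j})/E(F^{B_j}),\qquad
x\longmapsto\sum_{t\in T_j}tx.
\]
Then
\[
\frac{C(E/F^{H_1})\,\#\sha(E/F^{H_1})}{C(E/F^{H_2})\,\#\sha(E/F^{H_2})}
=\frac{\iota(f_2)}{\iota(f_1)}.
\]
\end{theorem}

In general, the role of $B_1$ and $B_2$ is played by the non-cyclic
hypo-elementary subgroups. A group is \emph{$p$-hypo-elementary} if it is of the
form $P\rtimes T$, with $P$ a $p$-group and $T$ cyclic of order prime to $p$. It
is \emph{hypo-elementary} if this holds for some prime $p$. If it holds for two
primes, then the group is abelian with cyclic Sylow subgroups, hence cyclic.
Throughout, $M$ denotes a finitely generated $\Z[G]$-module, and
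$r(H)=\rk M^H$.

\begin{definition}\label{def:index}
To a non-cyclic $p$-hypo-elementary subgroup $B=P\rtimes T$ of $G$ we attach a
map $f_B$, a combination $\Theta_B$ of subgroups, and a number $x_B$.

(a) Suppose that $P=\langle\sigma\rangle$ is cyclic. Let $A$ be generated by
$\sigma^p$ and the centraliser of $P$ in $T$. Then $B/A\cong C_p\rtimes C_n$,
with $n>1$ and with faithful action. Let
\[
f_B\colon M^{AP}/M^B\oplus\bigoplus_{i=0}^{n-1}M^{\sigma^iAT\sigma^{-i}}/M^B
\longrightarrow M^A/M^B
\]
be given by the inclusions, and put
\begin{align*}
\Theta_B&=A-AP-n\cdot AT+n\cdot B,\\
x_B&=n\,r(B)-r(AP)-\tfrac{n-1}{p-1}\bigl(r(A)-r(AP)\bigr).
\end{align*}

(b) Suppose that $P$ is not cyclic, and let $\Phi(P)$ be its Frattini subgroup.
If $P/\Phi(P)$ has exactly one $T$-stable subgroup of order $p$, let $A$ be the
preimage of that subgroup in $P$. Otherwise let $A=\Phi(P)$. Write
$[P:A]=p^d$. Let $U$ run over representatives of the $T$-orbits of subgroups of
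index $p$ in $P$ that contain $A$, and let $T_U$ be the stabiliser of $U$ in
$T$. Let
\[
f_B\colon\bigoplus_UM^{UT_U}/M^{PT_U}\longrightarrow M^{AT}/M^B
\]
be given by the norms $y\mapsto\sum_{t\in T/T_U}ty$, and put
\[
\Theta_B=AT-B-\sum_U(UT_U-PT_U),\qquad x_B=\sum_Ur(UT_U)-d\cdot r(AT).
\]

In both cases put $I_B(M)=\iota(f_B)$ and $\alpha_B(M)=p^{x_B}$.
\end{definition}

We will see that $I_B(M)$ is defined, is a power of $p$, and does not depend on
the choices made. If $M$ is torsion-free, then so is the domain of $f_B$, and
$I_B(M)$ is simply the index of the image.

Let $\cB$ be a set of representatives of the conjugacy classes of non-cyclic
hypo-elementary subgroups of $G$. For $D\le G$ put
$\fix_D(\Theta)=\sum_Hn_H|(G/H)^D|$. The equations
\begin{equation}\label{eq:exponents}
\fix_D(\Theta)=\sum_{B\in\cB}c_B\fix_D(\Theta_B)\qquad(D\in\cB)
\end{equation}
form a triangular system with a unique solution $c_B\in\Q$
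(Lemma \ref{lem:triangular}). Define
\[
J_\Theta(M)=\prod_{B\in\cB}\bigl(\alpha_B(M)\,I_B(M)^2\bigr)^{c_B}.
\]
In the following three theorems, $F/K$ is an arbitrary Galois extension of
number fields with group $G$, and $\Theta=\sum_Hn_HH$ is an arbitrary Brauer
relation in $G$.

\begin{thmU}
Let $S$ be a finite set of places of $K$ containing the Archimedean ones. Write
$h_S$ for $S$-class numbers and $D_\fp\le G$ for a decomposition group at $\fp$.
Then
\[
\prod_Hh_S(F^H)^{n_H}=
\left(\frac{\prod_{\fp\in S}\beta_\Theta(D_\fp)}{\beta_\Theta(G)}\cdot
J_\Theta(\cO_{F,S}^\times)\right)^{1/2},
\]
where
$\beta_\Theta(D)=\prod_H\prod_{g\in H\backslash G/D}|H\cap gDg^{-1}|^{n_H}$.
\end{thmU}

\begin{thmK}
For every $m\ge2$, the motivic cohomology groups of the rings of integers
satisfy
\[
\prod_H\bigl|H^2(\cO_{F^H},\Z(m))\bigr|^{n_H}
=J_\Theta\bigl(H^1(\cO_F,\Z(m))\bigr)^{1/2}.
\]
\end{thmK}

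\begin{thmE}
Let $E/K$ be an elliptic curve such that $\sha(E/F^H)$ is finite for all
$H\le G$. Then
\[
\prod_H\bigl(C(E/F^H)\,\#\sha(E/F^H)\bigr)^{n_H}=J_\Theta(E(F)).
\]
\end{thmE}

\begin{remark}
Away from $2$, the group $H^i(\cO_F,\Z(m))$ is $K_{2m-i}(\cO_F)$ for $i=1,2$.
The formula for $K$-groups in \cite{BdS} holds up to an undetermined power of
$2$, while Theorem K is an equality. See Remark \ref{rem:K} for the comparison
at $2$.
\end{remark}

These theorems come from the following statement about the regulator constants
$\cC_\Theta(M)$, whose definition is recalled in \S\ref{sec:arith}.

\begin{thmR}
Let $\Theta=\sum_Hn_HH$ be a Brauer relation in a finite group $G$. Then every
finitely generated $\Z[G]$-module $M$ satisfies
\[
\cC_\Theta(M)\cdot J_\Theta(M)=\prod_H|M^H_\tors|^{2n_H}.
\]
No other rational exponents $c_B$ make this identity true for all $M$, even up
to a factor that depends only on the $\Q[G]$-module $M\otimes\Q$.
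\end{thmR}

In particular, there is no multiplicative dependence between the indices $I_B$,
so none of them can be dispensed with.

Our last theorem explains why one has to pass from a single index to a product.
A \emph{system of multiplicity $k\ge1$} is a finite sequence
$\cU=(H_i,v_i)_i$ of subgroups $1<H_i<G$ and vectors $v_i\in\Z^k$. Call it
\emph{admissible} if, for all $M$, the map
\[
f_\cU\colon\bigoplus_iM^{H_i}/M^G\longrightarrow\Z^k\otimes(M/M^G),\qquad
(y_i)_i\longmapsto\sum_iv_i\otimes y_i,
\]
has finite kernel and cokernel. Apart from the vacuous case $\cU=\{1\}$, the
hypothesis of \cite{BdS} amounts to admissibility with $k=1$ and all $v_i=1$;
see the diagram in \cite[\S4]{BdS}. A \emph{non-trivial partition} of $G$ is a
set of non-trivial proper subgroups such that each $g\neq1$ lies in exactly one
of them. Write $e_H=|H|^{-1}\sum_{h\in H}h$.

\begin{thmP}
A finite group $G\ne1$ has an admissible system if and only if it has a
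non-trivial partition. If $\cU$ is admissible of multiplicity $k$, then
$\Theta=k(1-G)-\sum_i(H_i-G)=\sum_Hn_HH$ is a Brauer relation, and
\begin{equation}\label{eq:single}
J_\Theta(M)=
\frac{\prod_H|H|^{n_Hr(H)}}{\det\bigl((v_i\cdot v_j)e_{H_i}\bigr)_{i,j}}
\cdot\iota(f_\cU)^2,
\end{equation}
where the block matrix acts on $\bigoplus_i(M^{H_i}/M^G)\otimes\Q$.
\end{thmP}

Substituting \eqref{eq:single} with $k=1$ into Theorems U, K and E recovers the
theorems of the same names in \cite{BdS}.

\begin{remark}
By the work of Baer, Kegel and Suzuki (see \cite{Za}), the finite groups with a
non-trivial partition are
\begin{itemize}
\item the Frobenius groups;
\item the groups of non-prime order in which, for some prime $p$, the elements
of order different from $p$ generate a proper subgroup;
\item the groups $\mathrm{PGL}_2(\F_q)$, $\mathrm{PSL}_2(\F_q)$ and
$\mathrm{Sz}(q)$.
\end{itemize}
So Theorem P solves the problem raised in \cite{BdS} up to multiplicities. It
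shows that their hypothesis fails for $C_4\times C_2$, for $S_n$ with $n\ge6$,
and for all non-abelian simple groups other than $\mathrm{PSL}_2(\F_q)$ and
$\mathrm{Sz}(q)$. We do not determine in general which of the listed groups
allow $k=1$. In \S\ref{sec:examples} we settle this for $2$-groups, where not
all of them do, and for $\mathrm{PGL}_2(\F_p)$.
\end{remark}

\begin{remark}
Several ingredients are due to others. The index in
Definition \ref{def:index}(a), and that in (b) when $T=1$, are those of
\cite{BdS}. The relations in (b) appear in \cite{BD}. Reduction to
hypo-elementary subgroups by Conlon's theorem was applied to class groups by
Boltje \cite{Bol}, and to regulator constants by Torzewski \cite{To}, who uses a
different basis with the same indexing set. Generating relations from small
subquotients is the theme of \cite{Bou,BD}, and index formulae for dihedral
groups are assembled from subquotients in \cite{Ba}. The passage from fixed
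point counts to partitions is due to Iwahori and Kondo \cite{IK}; see also
\cite{Fr}.
\end{remark}

In \S\ref{sec:arith} we express the three arithmetic quotients through one
invariant $Q_\Theta(M)$. In \S\ref{sec:indices} we compute this invariant for
the relations $\Theta_B$, and in \S\ref{sec:all} we show that these relations
suffice. Theorem P is proved in \S\ref{sec:partitions}, and
Theorem \ref{thm:fano} in \S\ref{sec:examples}.

\section{Regulator constants in arithmetic}\label{sec:arith}

By Frobenius reciprocity, $\sum_Hn_HH$ is a Brauer relation if and only if
$\sum_Hn_Hr(H)=0$ for all $M$. Cyclic groups have no non-zero Brauer relations.
Hence $\fix_D(\Theta)=0$ whenever $\Theta$ is a Brauer relation and $D$ is
cyclic.

\begin{definition}
Let $\Theta=\sum_Hn_HH$ be a Brauer relation, and choose a $G$-invariant inner
product $\langle\cdot,\cdot\rangle$ on $M\otimes\R$. Put
\[
\cC_\Theta(M)=\prod_H
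\det\Bigl(\tfrac1{|H|}\langle\cdot,\cdot\rangle\Bigm|M^H/M^H_\tors\Bigr)^{n_H},
\qquad
Q_\Theta(M)=\frac{\prod_H|M^H_\tors|^{2n_H}}{\cC_\Theta(M)}.
\]
\end{definition}

These are positive rational numbers that do not depend on the inner product
\cite[Theorem 2.17]{DD}, and they are multiplicative in $\Theta$. The identity
of Theorem R reads $Q_\Theta=J_\Theta$.

Identifying $H$ with $G/H$, write $\Theta=X_1-X_2$ with finite $G$-sets $X_1$,
$X_2$. Let $\phi\colon\Z[X_1]\to\Z[X_2]$ be an injection of $G$-modules, let
$\phi^{\tr}$ be its transpose, and abbreviate $\Hom_G(\phi,M)$ to $(\phi,M)$.
By \cite[Lemma 3.1]{BdS},
\begin{equation}\label{eq:transpose}
Q_\Theta(M)=\iota(\phi,M)\big/\iota(\phi^{\tr},M).
\end{equation}

\subsection{Units}
Computing with the basis of orbit sums gives
$\cC_\Theta(\Z[G/D])=\beta_\Theta(D)^{-1}$. So the identity of
\cite[\S2.1]{BdS}, which combines the analytic class number formula with
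\cite[Proposition 2.15]{Ba}, takes the form
\begin{equation}\label{eq:U}
\prod_Hh_S(F^H)^{2n_H}
=\frac{\prod_{\fp\in S}\beta_\Theta(D_\fp)}{\beta_\Theta(G)}\cdot
Q_\Theta(\cO_{F,S}^\times).
\end{equation}

\subsection{Higher $K$-groups}
Fix $m\ge2$. For a number field $L$ write $H^i(L)=H^i(\cO_L,\Z(m))$. We use the
following facts, for which see \cite{Ko} or the summary in \cite[\S1]{AM}. The
group $H^1(L)$ is finitely generated, $H^2(L)$ is finite, and
$H^1(F)^H=H^1(F^H)$. Let $p$ be any prime, and let $S$ be a finite set of places
of $L$ containing those above $p$ and $\infty$. Then there is a natural
isomorphism
$H^1_{\text{\'et}}(\cO_{L,S},\Z_p(m))\cong H^1(L)\otimes\Z_p$, and the order of
$H^2_{\text{\'et}}(\cO_{L,S},\Z_p(m))$ is the $p$-part of
\begin{equation}\label{eq:euler}
|H^2(L)|\prod_{w\in S,\ w\nmid\infty}(Nw^{m-1}-1).
\end{equation}

The odd part of the next result is deduced in \cite[\S2.2]{BdS} from work of
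Burns \cite{Bu}, and \cite{Ca1} treats dihedral groups of order $2p$. Our proof
works at all primes. It is modelled on Tate's proof of the isogeny invariance of
the Birch and Swinnerton-Dyer conjecture.

\begin{proposition}\label{prop:K}
We have $\prod_H|H^2(F^H)|^{2n_H}=Q_\Theta(H^1(F))$.
\end{proposition}

\begin{proof}
Put $M=H^1(F)$ and fix a prime $p$. Let $S$ consist of the places of $K$ that
lie above $p$ or $\infty$ or ramify in $F$. Let $\Gamma$ be the Galois group of
the maximal extension of $K$ unramified outside $S$, and put
$\Gamma_v=\Gal(\CC/K_v)$ for $v\mid\infty$. With $X_i$ and $\phi$ as above, put
$W_i=\Hom(\Z[X_i],\Z_p(m))$. Then $\phi$ induces an exact sequence
\begin{equation}\label{eq:isogeny}
0\to W_2\to W_1\to Z\to0,
\end{equation}
where $|Z|$ is the $p$-part of $|\det\phi|$.

No non-zero element of $W_i$ is fixed by an open subgroup of $\Gamma$. So
inflation--restriction gives
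$H^1(\Gamma,W_i)=\Hom_G(\Z[X_i],M)\otimes\Z_p$, compatibly with $\phi$. Put
\[
h=|H^2(\Gamma,W_1)|\big/|H^2(\Gamma,W_2)|.
\]
The factors $Nw^{m-1}-1$ in \eqref{eq:euler} are, up to sign, reciprocals of
Euler factors of Dedekind zeta functions at $1-m$. By Artin formalism, those
above a given prime of $K$ cancel in a Brauer relation. Shapiro's lemma
therefore shows that $h$ is the $p$-part of $\prod_H|H^2(F^H)|^{n_H}$.

Let $\kappa$ be the order of the kernel of
$H^3(\Gamma,W_2)\to H^3(\Gamma,W_1)$. The cohomology sequence of
\eqref{eq:isogeny} and Tate's Euler characteristic formula
\cite[Theorem I.5.1]{Mi} give
\[
\frac{h\,\kappa}{\iota(\phi,M)_p}
=\frac{|H^0(\Gamma,Z)|\,|H^2(\Gamma,Z)|}{|H^1(\Gamma,Z)|}
=|Z|^{-[K:\Q]}\prod_{v\mid\infty}|Z^{\Gamma_v}|,
\]
where the subscript $p$ denotes the $p$-part. By \cite[Theorem I.4.10(c)]{Mi}
and passage to the limit,
$H^3(\Gamma,W_i)\cong\bigoplus_{v\mid\infty}H^3(\Gamma_v,W_i)$. Since the
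cohomology of $\Gamma_v$ is periodic, it follows that $\kappa=\prod_v\kappa_v$,
where $\kappa_v$ is the order of the kernel of
$H^1(\Gamma_v,W_2)\to H^1(\Gamma_v,W_1)$. On the other hand
$|Z^{\Gamma_v}|=i_v(\phi)\kappa_v$, where
$i_v(\phi)=[W_1^{\Gamma_v}:W_2^{\Gamma_v}]$. Hence
\begin{equation}\label{eq:h}
h=\iota(\phi,M)_p\,|Z|^{-[K:\Q]}\prod_{v\mid\infty}i_v(\phi).
\end{equation}

Replacing $\phi$ by $\phi^{\tr}$ replaces $h$ by $h^{-1}$ and leaves $|Z|$
unchanged. Apply \eqref{eq:transpose} to the group $\Gamma_v$ and the module
$(2\pi i)^m\Z$. The relation $X_1-X_2$ is zero in this cyclic group, so we
obtain $i_v(\phi)=i_v(\phi^{\tr})$. Dividing \eqref{eq:h} by its analogue for
$\phi^{\tr}$ now gives
$h^2=\iota(\phi,M)_p/\iota(\phi^{\tr},M)_p=Q_\Theta(M)_p$.
\end{proof}

\begin{remark}\label{rem:K}
Let $r_1(L)$ be the number of real places of $L$. By \cite{RW} (see also
\cite{Ko}), $|K_{2m-2}(\cO_L)|=2^{\epsilon(L)}|H^2(L)|$, where
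\begin{itemize}
\item $\epsilon(L)=0$ if $m\equiv1,2\pmod4$;
\item $\epsilon(L)=-r_1(L)$ if $m\equiv0\pmod4$;
\item $\epsilon(L)$ is the dimension of the cokernel of the signature map
$H^1(L)\to\F_2^{r_1(L)}$ if $m\equiv3\pmod4$.
\end{itemize}
Now $r_1(F^H)=\sum_{v\text{ real}}|(G/H)^{D_v}|$, so that
$\sum_Hn_Hr_1(F^H)=0$. Thus the left hand side of Theorem K is exactly
$\prod_H|K_{2m-2}(\cO_{F^H})|^{n_H}$, unless $m\equiv3\pmod 4$ and $K$ has a real
place. In that case it is this product times $2^{-\sum_Hn_H\epsilon(F^H)}$.
\end{remark}

\subsection{Elliptic curves}
The Birch and Swinnerton-Dyer quotient is invariant under isogenies and under
Weil restriction. As shown in \cite[\S2.4]{BdS}, it follows under the hypothesis
of Theorem E that
\begin{equation}\label{eq:E}
\prod_H\bigl(C(E/F^H)\,\#\sha(E/F^H)\bigr)^{n_H}=Q_\Theta(E(F)).
\end{equation}
The same reference has an unconditional expression for $Q_\Theta(E(F))$, which
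involves the divisible parts of Tate--Shafarevich groups. Theorem R can equally
be substituted into that one.

\section{From regulator constants to indices}\label{sec:indices}

Fix a $G$-invariant inner product on $V=M\otimes\R$. For $H\le H'$ we identify
$(M^H/M^{H'})\otimes\R$ with the orthogonal complement $V^H\ominus V^{H'}$.
External direct sums are given the orthogonal sum inner product, and $f^*$
denotes the adjoint of $f\otimes\R$.

\begin{lemma}\label{lem:volume}
Let $H_i\le H_i'$ be subgroups of $G$, for $0\le i\le s$. Suppose that
\[
\Theta=k(H_0-H_0')-\sum_{i=1}^s(H_i-H_i')=\sum_Hn_HH
\]
is a Brauer relation, and that
$f\colon\bigoplus_{i=1}^sM^{H_i}/M^{H_i'}\to(M^{H_0}/M^{H_0'})^{\oplus k}$ is a
homomorphism with finite kernel and cokernel. Then
\[
Q_\Theta(M)=\frac{\prod_H|H|^{n_Hr(H)}}{\det(f^*f)}\cdot\iota(f)^2.
\]
\end{lemma}

\begin{proof}
Let $X$ be a finitely generated abelian group with an inner product on
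$X\otimes\R$. Write $\nu(X)$ for the Gram determinant of $X/X_\tors$ divided by
$|X_\tors|^2$. Suppose that $g\colon X\to Y$ has finite kernel and cokernel,
and let $\bar g$ be the induced map modulo torsion. The snake lemma gives
$\iota(g)=|\coker\bar g|\,|Y_\tors|/|X_\tors|$, whence
\begin{equation}\label{eq:vol}
\det(g^*g)\,\nu(X)=\iota(g)^2\,\nu(Y).
\end{equation}

We also have $\nu(X)=\nu(X')\nu(X/X')$ for $X'\le X$. Indeed, let $X''\le X$ be
spanned by lifts of a basis of $X/X'$ modulo torsion. Then $X'+X''$ has index
$a=|(X/X')_\tors|$ in $X$, so $\nu(X'+X'')=a^2\nu(X)$ by \eqref{eq:vol}.
Projecting $X''$ orthogonally to $X'$ shows that
$\nu(X'+X'')=\nu(X')\cdot a^2\nu(X/X')$.

Now let $X$ and $Y$ be the domain and the target of $f$. Then
\[
\prod_H\nu(M^H)^{n_H}=\nu(Y)/\nu(X)=\det(f^*f)/\iota(f)^2.
\]
By definition $Q_\Theta(M)=\prod_H\bigl(|H|^{r(H)}/\nu(M^H)\bigr)^{n_H}$, and
the lemma follows.
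\end{proof}

Since $\sum_Hn_Hr(H)=0$, the product $\prod_H|H|^{n_Hr(H)}$ is unchanged when
all the orders $|H|$ are divided by the same number.

\begin{proposition}\label{prop:B}
Let $B\le G$ be non-cyclic and hypo-elementary. Then $f_B$ has finite kernel and
cokernel, $\Theta_B$ is a Brauer relation, and
\[
Q_{\Theta_B}(M)=\alpha_B(M)\,I_B(M)^2.
\]
\end{proposition}

\begin{proof}
In each case we show that $f_B\otimes\R$ is bijective for all $M$, which proves
the first two assertions. We then compute the constant in
Lemma \ref{lem:volume}.

(a) Put $V'=V^A\ominus V^{AP}$. Each conjugate $H$ of $AT$ in $B$ generates $B$
together with $AP$, so $V^H\ominus V^B=(V')^H$. Hence $f_B\otimes\R$ is the
orthogonal sum of the identity of $V^{AP}\ominus V^B$ and the summation map
$\bigoplus_i\sigma^i(V')^{AT}\to V'$.

Let $\mu\le\F_p^\times$ be the subgroup of order $n$, and let
$\zeta$ be a primitive $p$-th root of unity. The irreducible complex
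representations of $B/A$ on which $\sigma$ acts non-trivially are indexed by
the cosets $c\in\F_p^\times/\mu$. The representation $\tau_c$ has an orthonormal
basis $(b_u)_{u\in c}$ that $T$ permutes transitively, with
$\sigma b_u=\zeta^ub_u$. The $\tau_c$ are Galois conjugate and $V'$ is defined
over $\Q$. So they all occur in $V'\otimes\CC$ with the same multiplicity
\[
a=\frac{r(A)-r(AP)}{p-1}.
\]
The space $\tau_c^{AT}$ is spanned by the unit vector $w=n^{-1/2}\sum_ub_u$. By
Vandermonde's formula, the vectors $w,\sigma w,\dots,\sigma^{n-1}w$ form a basis
of $\tau_c$ with Gram determinant
$n^{-n}\prod_{u\ne u'}|\zeta^u-\zeta^{u'}|$, the product being over ordered
pairs in $c$. This proves bijectivity. Moreover,
\[
\prod_c\prod_{u\ne u'\in c}|\zeta^u-\zeta^{u'}|
=\prod_{1\ne z\in\mu}\ \prod_{u\in\F_p^\times}|1-\zeta^{u(z-1)}|=p^{n-1}.
\]
As $V'\otimes\CC$ is an orthogonal sum of $r(AT)-r(B)$ irreducible
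representations, we get
\[
\det(f_B^*f_B)=n^{-n(r(AT)-r(B))}\,p^{(n-1)a}.
\]
Dividing all orders by $|A|$, we find
\[
\prod_H|H|^{n_Hr(H)}=p^{-r(AP)}\,n^{-n\,r(AT)}\,(pn)^{n\,r(B)}.
\]
The second expression divided by the first is $p^{x_B}$.

(b) The kernel of a non-trivial character of $P/A$ has index $p$. So
$V^A\ominus V^P$ is the orthogonal sum of the spaces $V_U=V^U\ominus V^P$, taken
over all subgroups $U\ge A$ of index $p$ in $P$. The group $T$ permutes these
spaces. Therefore $V^{AT}\ominus V^B=(V^A\ominus V^P)^T$ is the orthogonal sum,
over orbit representatives $U$, of the images of
$V_U^{T_U}=V^{UT_U}\ominus V^{PT_U}$ under $\sum_{t\in T/T_U}t$. This map
multiplies squared lengths by $t_U=[T:T_U]$. Hence $f_B\otimes\R$ is bijective,
and
\[
\det(f_B^*f_B)=\prod_Ut_U^{\,r(UT_U)-r(PT_U)}.
\]
The subgroups $AT$, $UT_U$, $PT_U$ have indices $p^d$, $pt_U$, $t_U$ in $B$.
Dividing all orders by $|B|$, we find
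\[
\prod_H|H|^{n_Hr(H)}=p^{-d\,r(AT)}\prod_U(pt_U)^{r(UT_U)}\,t_U^{-r(PT_U)}.
\]
Again the quotient is $p^{x_B}$.
\end{proof}

The complement $T$ is unique up to conjugacy, so $\Theta_B$ and $\alpha_B$
depend only on $B$. By the proposition, so does $I_B$.

\section{Arbitrary Brauer relations}\label{sec:all}

We use Conlon's theorem in the following form \cite[\S81]{CR}: two finite
$G$-sets satisfy $\F_p[X_1]\cong\F_p[X_2]$ if and only if $|X_1^D|=|X_2^D|$ for
all $p$-hypo-elementary subgroups $D\le G$. The first part of the next lemma is
well known, cf.\ \cite{Ba,To}. The second uses a counting argument of Lov\'asz.

\begin{lemma}\label{lem:conlon}
Let $\Psi$ be a Brauer relation in $G$, and let $p$ be a prime.
\begin{enumerate}
\item If $\fix_D(\Psi)=0$ for all $p$-hypo-elementary $D\le G$, then
$\ord_pQ_\Psi(M)=0$ for all $M$.
\item If $Q_\Psi(M)=1$ for all finite $M$, then $\fix_D(\Psi)=0$ for all
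$p$-hypo-elementary $D\le G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Psi=X_1-X_2$.

(1) Choose an isomorphism $\F_p[X_1]\to\F_p[X_2]$. Its matrix is constant on the
$G$-orbits of $X_1\times X_2$, so it lifts to a $G$-map
$\phi\colon\Z[X_1]\to\Z[X_2]$. The determinant of $\phi$ is prime to $p$. Hence
$(\phi,M)$ and $(\phi^{\tr},M)$ become isomorphisms after localising at $p$,
and \eqref{eq:transpose} gives the claim.

(2) The hypothesis implies that $\F_p[X_1]$ and $\F_p[X_2]$ have the same number
of homomorphisms to each finite $\F_p[G]$-module $M$. Sorting homomorphisms by
their image and using induction on $|M|$, we see that they have the same number
of surjections onto $M$. So each of them surjects onto the other, and they are
isomorphic.
\end{proof}

Let $B$ be non-cyclic and $p$-hypo-elementary, and let $\ell\ne p$ be a prime.
All $\ell$-hypo-elementary subgroups of $B$ are cyclic, so part (1) for the
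group $B$ gives $\ord_\ell Q_{\Theta_B}(M)=0$. Thus $I_B(M)$ is a power of $p$,
as claimed in the introduction.

\begin{lemma}\label{lem:triangular}
If $\cB$ is ordered by size, then the matrix
$(\fix_D(\Theta_B))_{D,B\in\cB}$ is triangular with non-zero diagonal.
\end{lemma}

\begin{proof}
Only subgroups of $B$ occur in $\Theta_B$. So $\fix_D(\Theta_B)=0$ unless $D$ is
conjugate to a subgroup of $B$, and $\fix_B(\Theta_B)$ is $[N_G(B):B]$ times the
coefficient of $B$ in $\Theta_B$.

In case (a) of Definition \ref{def:index} this coefficient is $n$. In case (b)
it is $u-1$, where $u$ is the number of $T$-stable hyperplanes of $P/A$. The
$\F_p[T]$-module $P/\Phi(P)$ is semisimple, so it has as many stable hyperplanes
as stable lines. If this number is not $1$, then $A=\Phi(P)$ and $u\ne1$. If it
is $1$, then $P/A$ has no one-dimensional constituent, and $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem R]
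Let $(c_B)$ be the solution of \eqref{eq:exponents}, and let $N$ be a common
denominator. Consider the Brauer relation
\[
\Psi=N\Theta-\sum_{B\in\cB}Nc_B\Theta_B.
\]
We have $\fix_D(\Psi)=0$ for all non-cyclic hypo-elementary $D$ by construction,
and for all cyclic $D$ because $\Psi$ is a Brauer relation.
Lemma \ref{lem:conlon}(1), applied at every prime, gives $Q_\Psi(M)=1$. Hence
$Q_\Theta(M)=\prod_BQ_{\Theta_B}(M)^{c_B}$, and this equals $J_\Theta(M)$ by
Proposition \ref{prop:B}.

Suppose that the identity also holds with exponents $c'_B$, up to a factor
depending only on $M\otimes\Q$. This factor is $1$ for $M=0$, and hence for all
finite $M$. So Lemma \ref{lem:conlon}(2) applies to a non-zero integer multiple
of $\sum_B(c_B-c_B')\Theta_B$, at every prime. Lemma \ref{lem:triangular} then
gives $c_B=c'_B$ for all $B$.
\end{proof}

Theorems U, K and E follow on substituting $Q_\Theta=J_\Theta$ into
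\eqref{eq:U}, Proposition \ref{prop:K} and \eqref{eq:E}.

\section{Single indices and partitions}\label{sec:partitions}

We now prove Theorem P. A system $\cU=(H_i,v_i)_{i=1}^s$ of multiplicity $k$ is
admissible if and only if the map
\begin{equation}\label{eq:adm}
\bigoplus_iV^{H_i}\longrightarrow\CC^k\otimes V,\qquad
(y_i)_i\longmapsto\sum_iv_i\otimes y_i,
\end{equation}
is bijective for every non-trivial irreducible complex representation $V$.
Equivalently, it is bijective for the single representation
$V_0=\CC[G]/\CC[G]^G$.

Suppose that $\cU$ is admissible. Comparing ranks shows that
$k(1-G)-\sum_i(H_i-G)$ is a Brauer relation. The adjoint of the inclusion of
$V^{H}$ in $V$ is $e_{H}$, so $f_\cU^*f_\cU$ is the block matrix in
\eqref{eq:single}. That formula therefore follows from Lemma \ref{lem:volume}
and Theorem R. The next two propositions complete the proof. The argument for
the first is that of \cite{IK}.

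\begin{proposition}\label{prop:necessary}
Let $\cU$ be admissible, and put $X=\coprod_{i=1}^sG/H_i$. Then every $g\ne1$
has exactly $s-k$ fixed points on $X$, and $G$ has a non-trivial partition $\Pi$
such that each $H_i$ is a union of members of $\Pi$.
\end{proposition}

\begin{proof}
By the Brauer relation, the character of $X$ is $k$ times the regular character
plus $s-k$ times the trivial one. This proves the first assertion. Since
$H_1\ne1$, we have $s-k\ge1$.

For $g\ne1$ let $G_g$ be the pointwise stabiliser of $X^g$. It contains $g$. It
is a proper subgroup, since $X^g$ is non-empty and all $H_i$ are proper. If
$1\ne h\in G_g$, then $X^h\supseteq X^g$. These two sets have the same size, so
they are equal, and $G_h=G_g$. Hence the groups $G_g$ form a non-trivial
partition. Finally, if $1\ne g\in H_i$, then $g$ fixes the point $H_i$ of
$G/H_i$, so $G_g\le H_i$.
\end{proof}

For the converse we need a theorem on non-commutative rank, which originates in
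work of Amitsur and Cohn; see \cite[Theorem 1.4, (3) and (5)]{GGOW}. It says the
following. Let $A_1,\dots,A_l\colon X\to Y$ be linear maps between complex
vector spaces of the same finite dimension, and suppose that
$\dim\sum_jA_jX'\ge\dim X'$ for every subspace $X'\le X$. Then there exist
$d\ge1$ and $d\times d$ complex matrices $Z_j$ such that $\sum_jZ_j\otimes A_j$
is invertible. We check its hypothesis by a trace argument familiar from the
theory of Brascamp--Lieb inequalities \cite{BCCT}.

\begin{proposition}
A group $G\neq1$ with a non-trivial partition $\Pi$ has an admissible system.
\end{proposition}

\begin{proof}
Put $b=|\Pi|-1\ge1$. Let $H_1,\dots,H_s$ be a list in which each $H\in\Pi$
occurs $|H|$ times. In the group algebra we have
$\sum_ie_{H_i}=b+\sum_{g\in G}g$, so
\begin{equation}\label{eq:frame}
\sum_ie_{H_i}=b\quad\text{on }V_0.
\end{equation}
Taking traces shows that $X=\bigoplus_iV_0^{H_i}$ and $Y=V_0^{\oplus b}$ have
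the same dimension. For $1\le j\le b$ and $1\le i\le s$, let
$A_{ji}\colon X\to Y$ be the projection onto the $i$-th summand of $X$, followed
by its inclusion in the $j$-th summand of $Y$.

Let $X'\le X$ be a subspace, and let $W\le V_0$ be the sum of its projections to
the spaces $V_0^{H_i}$. Then $\sum_{i,j}A_{ji}X'=W^{\oplus b}$. Fix an invariant
Hermitian inner product on $V_0$, and let $\pi$ be the orthogonal projection
onto $W$. We have $\tr(\pi e_{H_i})=\sum_w\|e_{H_i}w\|^2$, where $w$ runs over
any orthonormal basis of $W$. Taking a basis that extends one of
$W\cap V_0^{H_i}$, and using \eqref{eq:frame}, we get
\[
\dim X'\le\sum_i\dim(W\cap V_0^{H_i})\le\sum_i\tr(\pi e_{H_i})=b\dim W.
\]

By the quoted theorem, $\sum_{i,j}Z_{ji}\otimes A_{ji}$ is invertible for some
$d\times d$ matrices $Z_{ji}$. Its determinant is thus a non-zero polynomial in
their entries, so the entries may be chosen in $\Z$. Form the system of
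multiplicity $bd$ in which each $H_i$ occurs $d$ times, paired with the $d$
columns of the $bd\times d$ matrix $(Z_{ji})_j$. For this system and $V=V_0$,
the map \eqref{eq:adm} is $\sum_{i,j}Z_{ji}\otimes A_{ji}$. So the system is
admissible.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
We deduce Theorem \ref{thm:fano}. Let $G=\mathrm{GL}_3(\F_2)$ and
$\Theta=H_1-H_2$. This is a Brauer relation, because each element of $G$ fixes
as many points as lines. The set $\cB$ consists of $V_1$, $V_2$, $B_1$, $B_2$,
$S_3$, $D_8$ and $C_7\rtimes C_3$.

The group $V_1$ fixes one point and three lines, and $B_1$ fixes one point and
no line. The dual statements hold for $V_2$ and $B_2$. The groups $S_3$ and
$D_8$ fix one point and one line, and $C_7\rtimes C_3$ fixes none. For $B_j$ we
are in case (b) of Definition \ref{def:index} with $A=1$, and
$\Theta_{B_j}=T_j-B_j-U_j+V_j$. Both $V_j$ and $B_j$ have normaliser $H_j$. So
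the values of $\fix_D$ are as follows, and they are $0$ for the other three
groups $D\in\cB$:
\[
\begin{array}{c|rrrr}
D&V_1&B_1&V_2&B_2\\\hline
\Theta&-2&1&2&-1\\
\Theta_{B_1}&4&-2&0&0\\
\Theta_{B_2}&0&0&4&-2
\end{array}
\]
Thus $c_{B_1}=-\frac12$, $c_{B_2}=\frac12$, and the other exponents vanish. All
subgroups of $G$ of order $2$ are conjugate, as are those of order $3$. Hence
$\alpha_{B_1}=\alpha_{B_2}$, and $J_\Theta=I_{B_2}/I_{B_1}$. Theorem E now gives
Theorem \ref{thm:fano}. Since $\beta_\Theta$ is trivial on $G$ and on cyclic
subgroups, Theorem U gives
\[
\frac{h(F^{H_1})}{h(F^{H_2})}
=\left(\frac{I_{B_2}(\cO_F^\times)}{I_{B_1}(\cO_F^\times)}\right)^{1/2}.
\]
\end{example}

\begin{example}
Fractional exponents cannot be avoided by using the indices $\iota(f_\cU)$ of
admissible systems in subquotients in place of the $I_B$. Take
$G=C_5\rtimes C_4$ with faithful action, and the Brauer relation
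$\Theta=C_2-D_{10}-2C_4+2G$. Suppose that $J_\Theta^{1/2}$ were a product of
integer powers of such indices, up to a function of $M\otimes\Q$. By
\eqref{eq:single} and Lemma \ref{lem:conlon}(2), the number
$\fix_G(\Theta)=2$ would be an integer combination of the coefficients of $G$ in
the corresponding relations.

This coefficient is $0$ for a subquotient of a proper subgroup. The proper
quotients of $G$ are cyclic, and have no admissible systems. For a system in $G$
itself, Proposition \ref{prop:necessary} shows that an $H_i$ containing an
involution contains the subgroup of order $4$ above it. So each $H_i$ has order
$4$ or $5$. The coefficient $s-k$ of $G$ is the number of fixed points on
$\coprod_iG/H_i$ of an element of order $5$. It is therefore divisible by $4$,
which is a contradiction.
\end{example}

The remaining examples concern multiplicity one, the case required in
\cite{BdS}.

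\begin{example}
\emph{A non-cyclic $2$-group has an admissible system with $k=1$ if and only if
it is elementary abelian or dihedral.} In particular $D_8\times C_2$, which has
a non-trivial partition, needs $k>1$.

For an elementary abelian group take the subgroups of index $2$. For a dihedral
group generated by involutions $a$ and $b$, take $\langle a\rangle$,
$\langle b\rangle$ and $\langle ab\rangle$. Each non-trivial linear character is
trivial on exactly one of these, and in a two-dimensional irreducible
representation their fixed spaces are two distinct lines and $0$.

Conversely, suppose that $G$ has such a system and contains an element of order
$4$. Let $\Pi$ be as in Proposition \ref{prop:necessary}, let $z$ be a central
involution, and let $N\in\Pi$ contain $z$. If $g^2\ne1$, then the members of
$\Pi$ containing $g$ and $gz$ both contain $g^2$. So they coincide and contain
$z$, whence $g\in N$. Thus every element outside $N$ is an involution, and so
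inverts $N$. It follows that $N$ is abelian. A product of two elements outside
$N$ centralises $N$, which has an element of order $4$, so this product lies in
$N$. Hence $[G:N]=2$, and each $H_i$ is either $N$ or generated by an involution
outside $N$.

Apply \eqref{eq:adm} to the representation induced from a character of $N$ of
order $4$. It shows that exactly two of the $H_i$ have order $2$. Their fixed
spaces in $V_0$ meet in $0$, so they generate $G$, and $G$ is dihedral.
\end{example}

\begin{example}
\emph{For every odd prime $p$, the group $G=\mathrm{PGL}_2(\F_p)$ has an
admissible system with $k=1$.} Let $u$ be the map $x\mapsto x+1$, and put
$N=\langle u\rangle$. Let $B$ be the stabiliser of $0$, and let $T$ be a cyclic
subgroup of order $p+1$ that is transitive on $\mathbb P^1(\F_p)$. We take
\[
N,\qquad u^iBu^{-i},\qquad u^iTu^{-i}\qquad(0\le i<p-1).
\]
The non-trivial linear character of $G$ is trivial on $N$, and non-trivial on
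$B$ and on $T$, as required.

Let $V$ be irreducible of dimension greater than $1$. The character table of $G$
gives $\dim V/V^N=p-1$ and $\dim V^B+\dim V^T=1$. So $V$ has multiplicity one in
a permutation representation, and has a model over $L=\Q(\mu_{p^2-1})$, which
contains its character values. In this model let $w\ne0$ be fixed by $B$ or by
$T$. Each of these groups generates $G$ together with $N$, so $w\notin V^N$. The
$p$-th cyclotomic polynomial is irreducible over $L$, and its value at $u$
annihilates $V/V^N$. Hence $w,uw,\dots,u^{p-2}w$ form a basis of $V/V^N$, and
\eqref{eq:adm} is bijective.
\end{example}

\begin{thebibliography}{99}

\bibitem{AM} J. Assim and A. Movahhedi, \emph{Galois codescent for motivic tame
kernels}, arXiv:1901.07219.

\bibitem{Ba} A. Bartel, \emph{On Brauer--Kuroda type relations of $S$-class
numbers in dihedral extensions}, J. Reine Angew. Math. \textbf{668} (2012).

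\bibitem{BdS} A. Bartel and B. de Smit, \emph{Index formulae for integral Galois
modules}, J. London Math. Soc. \textbf{88} (2013); arXiv:1105.3876.

\bibitem{BD} A. Bartel and T. Dokchitser, \emph{Brauer relations in finite
groups}, J. Eur. Math. Soc. \textbf{17} (2015).

\bibitem{BCCT} J. Bennett, A. Carbery, M. Christ and T. Tao, \emph{The
Brascamp--Lieb inequalities: finiteness, structure and extremals}, Geom. Funct.
Anal. \textbf{17} (2008).

\bibitem{BFHP} J.-F. Biasse, C. Fieker, T. Hofmann and A. Page, \emph{Norm
relations and computational problems in number fields}, J. London Math. Soc.
\textbf{105} (2022).

\bibitem{Bol} R. Boltje, \emph{Class group relations from Burnside ring
idempotents}, J. Number Theory \textbf{66} (1997).

\bibitem{Bou} S. Bouc, \emph{Foncteurs d'ensembles munis d'une double action},
J. Algebra \textbf{183} (1996).

\bibitem{Bu} D. Burns, \emph{On Artin formalism for the conjecture of Bloch and
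Kato}, Math. Res. Lett. \textbf{19} (2012).

\bibitem{Ca1} L. Caputo, \emph{The Brauer--Kuroda formula for higher $S$-class
numbers in dihedral extensions of number fields}, arXiv:1004.2961.

\bibitem{Ca2} L. Caputo, \emph{Regulator constants and cohomology},
arXiv:2603.01310.

\bibitem{CN} L. Caputo and F. A. E. Nuccio, \emph{Class number formula for
dihedral extensions}, arXiv:1803.04064.

\bibitem{CR} C. W. Curtis and I. Reiner, \emph{Methods of representation theory,
Vol. II}, Wiley, 1987.

\bibitem{dS} B. de Smit, \emph{Brauer--Kuroda relations for $S$-class numbers},
Acta Arith. \textbf{98} (2001).

\bibitem{DD} T. Dokchitser and V. Dokchitser, \emph{Regulator constants and the
parity conjecture}, Invent. Math. \textbf{178} (2009).

\bibitem{Fr} C. Franchi, \emph{On permutation groups of finite type}, European
J. Combin. \textbf{22} (2001).

\bibitem{GGOW} A. Garg, L. Gurvits, R. Oliveira and A. Wigderson, \emph{Operator
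scaling: theory and applications}, Found. Comput. Math. \textbf{20} (2020);
arXiv:1511.03730.

\bibitem{IK} N. Iwahori and T. Kondo, \emph{A criterion for the existence of a
non-trivial partition of a finite group with applications to finite reflection
groups}, J. Math. Soc. Japan \textbf{17} (1965).

\bibitem{Ko} M. Kolster, \emph{$K$-theory and arithmetic}, in: Contemporary
developments in algebraic $K$-theory, ICTP Lecture Notes XV, 2004.

\bibitem{Mi} J. S. Milne, \emph{Arithmetic duality theorems}, 2nd ed., 2006.

\bibitem{RW} J. Rognes and C. Weibel, \emph{Two-primary algebraic $K$-theory of
rings of integers in number fields}, with an appendix by M. Kolster, J. Amer.
Math. Soc. \textbf{13} (2000).

\bibitem{To} A. Torzewski, \emph{Regulator constants of integral representations
of finite groups}, arXiv:1703.10602.

\bibitem{Wa} C. D. Walter, \emph{A class number relation in Frobenius extensions
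of number fields}, Mathematika \textbf{24} (1977).

\bibitem{Za} G. Zappa, \emph{Partitions and other coverings of finite groups},
Illinois J. Math. \textbf{47} (2003).

\end{thebibliography}
\end{document}
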